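\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath}

\def\ffi{\varphi}
\def\eps{\varepsilon}
\def\R{{\mathbb{R}}}
\def\Z{{\mathbb{Z}}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\norm}[1]{{\left\|{#1}\right\|}}
\newcommand{\scal}[1]{{\left\langle{#1}\right\rangle}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{coro}[lemma]{Corollary}
\newtheorem{rema}[lemma]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A pointwise rearrangement inequality]{A sharp pointwise rearrangement inequality for the Fourier transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\ffi$ be an integrable function on $\R^d$, $d\geq2$, that vanishes outside a set $S$ of finite measure.
We prove that the symmetric decreasing rearrangement of $\widehat\ffi$ lies below the Fourier transform of the
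rearrangement of $\ffi$ at every point of a ball of radius $\vartheta_d|S|^{-1/d}$, and we find all cases of
equality. This is false on the line, but an integrated form holds in every dimension.

It follows that the rearrangement inequality of Montgomery and Jaming holds with constant $1$ on an arbitrary
frequency set $\Sigma$ when $|S||\Sigma|$ is small. In the same range, dual ellipsoids are the only pairs
$(S,\Sigma)$ of given measures that allow maximal simultaneous concentration of a function and of its Fourier
transform. An application to the free Schr\"odinger equation is included.
\end{abstract}

\maketitle

\section{Introduction}
Hardy and Littlewood \cite{HL} showed that rearranging Fourier coefficients can only increase $L^q$ norms,
$q\geq2$, up to a constant factor. Montgomery \cite{Mo} localized this principle, and Jaming \cite{Ja2} carried
the local form over to $\R^d$. If $|\ffi|^*$ denotes the symmetric decreasing rearrangement of $\ffi$ and
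$\Sigma^*$ the centered ball with the same measure as $\Sigma$, his theorem reads
\begin{equation}\label{eq:jaming}
\int_\Sigma|\widehat\ffi(\xi)|^2\dd\xi\leq\kappa_d\int_{\Sigma^*}\bigl|\widehat{|\ffi|^*}(\xi)\bigr|^2\dd\xi .
\end{equation}
Because of the constant $\kappa_d$, this inequality does not identify the solution of any extremal problem.
The same is true of the classical estimates for $|\widehat\ffi|^*$ that come from interpolation \cite{JT}.

One cannot take $\kappa_d=1$ in general. Donoho and Stark \cite{DS} found that one can when $d=1$, $\Sigma$ is an
interval, and $\ffi$ lives on a set $S$ with $|S||\Sigma|$ small. This was extended to balls of $\R^d$ in
\cite[Section 4.1]{Ja2}. Both proofs apply a classical rearrangement inequality to the kernel
$\widehat{\chi_\Sigma}$, so they need $\Sigma$ to be a ball from the start.

We remove the assumption on the shape of $\Sigma$. When $d\geq2$ we also remove the integral.
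Let us call two functions $\ffi,\psi$ \emph{equivalent} if
$$
\ffi(x)=c\,e^{2i\pi\scal{a,x}}\psi\bigl(L(x-b)\bigr)\quad\mbox{a.e.}
$$
with $|c|=1$, $a,b\in\R^d$ and $L$ linear, $|\det L|=1$. In that case $|\ffi|^*=|\psi|^*$ and
$|\widehat\ffi|^*=|\widehat\psi|^*$.

\begin{theorem}\label{th:point}
For every $d\geq2$ there is a $\vartheta_d>0$ with the following property. If $\ffi\in L^1(\R^d)$ vanishes
outside a set $S$ of finite measure, then
\begin{equation}\label{eq:point}
|\widehat\ffi|^*(\xi)\leq\widehat{|\ffi|^*}(\xi)\qquad\mbox{whenever }|\xi|\,|S|^{1/d}\leq\vartheta_d .
\end{equation}
Equality holds at a point $\xi\neq0$ of this range if and only if $\ffi$ is equivalent to $|\ffi|^*$.
\end{theorem}

Nothing is assumed on the shape or the diameter of $S$, and $\ffi$ may be complex valued. Some restriction
on $\xi$ is necessary, since the right-hand side can become negative. The restriction on the dimension is also
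necessary: on the line, \eqref{eq:point} fails for every choice of $\vartheta_1$ (Remark \ref{rem:line}).
The following integrated form holds in all dimensions.

\begin{theorem}\label{th:int}
For every $d\geq1$ there is an $\eps_d>0$ with the following property. Let $S,\Sigma\subset\R^d$ satisfy
$0<|S||\Sigma|\leq\eps_d$, and let $\ffi\in L^1(\R^d)$ vanish outside $S$. Then, for $1\leq p<\infty$,
\begin{equation}\label{eq:int}
\int_\Sigma|\widehat\ffi(\xi)|^p\dd\xi\leq\int_{\Sigma^*}\bigl(\widehat{|\ffi|^*}(\xi)\bigr)^p\dd\xi .
\end{equation}
The inequality is strict unless $\ffi$ is equivalent to $|\ffi|^*$.
\end{theorem}

The case $p=2$ is \eqref{eq:jaming} with $\kappa_d=1$. Our main application concerns the quantity
$$
\lambda(S,\Sigma)=\sup\Bigl\{\int_\Sigma|\widehat\ffi|^2\,:\ \norm{\ffi}_2=1,\ \ffi=0\mbox{ outside }S\Bigr\},
$$
which determines the best constant in Nazarov's uncertainty principle \cite{Na,Ja1}. It is natural to expect that,
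for given $|S|$ and $|\Sigma|$, it is largest for two balls (we recall this question being raised by T.~Tao on
MathOverflow). When $d=1$ and one of the sets is already an interval, this is the Donoho--Stark conjecture,
recently proved for all measures by Abreu and Speckbacher \cite{AS}. We let both sets vary, in any dimension,
but only for small measures.

\begin{theorem}\label{th:conc}
Let $d\geq1$ and $0<|S||\Sigma|\leq\eps_d$. Then $\lambda(S,\Sigma)\leq\lambda(S^*,\Sigma^*)$. Equality holds if
and only if, up to null sets, $S=b+L^{-1}S^*$ and $\Sigma=a+L^{T}\Sigma^*$ with $a,b\in\R^d$ and $|\det L|=1$.
\end{theorem}

In this range we thus obtain the exact optimal constant in Nazarov's inequality, together with the extremal sets.
We do not settle Conjecture 2 of \cite{Ja2}, which predicts the growth of that constant for large $|S||\Sigma|$.

\medskip

The appearance of dual ellipsoids points to the Blaschke--Santal\'o inequality rather than to Riesz's inequality,
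and this guides the proof. The difference $\norm{\ffi}_1-|\widehat\ffi(\xi)|$ is an integral of $1-\cos$ against
$|\ffi|$. If $1-\cos$ were convex, the level sets of $|\widehat\ffi|$ would be convex bodies and Steiner
symmetrization of $|\ffi|$ would increase their volume. The difficulty is periodicity. A function carried by a
neighborhood of a lattice has level sets with many components, and mass that is sent far away can still be in phase
at many frequencies. We rule out the first possibility by a sumset argument. We then show that distant mass is out
of phase on a fixed proportion of the \emph{boundary} of the level set, so that it costs more volume than it gains.
This last step is the one that needs $d\geq2$.

\medskip

Section 2 gathers notation and two geometric lemmas. Section 3 treats the convex model, and Section 4 brings a
nearly extremal function into a normal form. Theorems \ref{th:point} and \ref{th:int} are proved in Section 5, and
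Theorem \ref{th:conc} in Section 6. We close with the Schr\"odinger equation and some remarks.

\section{Preliminaries and Notations}
\subsection{Generalities}
We write $B(a,r)$ for the open Euclidean ball, $B=B(0,1)$, and $|E|$ for the Lebesgue measure of $E$. Our Fourier
transform is
$$
\widehat\ffi(\xi)=\int_{\R^d}\ffi(x)e^{-2i\pi\scal{x,\xi}}\dd x,
$$
and the \emph{defect} of $\ffi\in L^1(\R^d)$ is the continuous function
$$
D_\ffi(\xi)=\norm{\ffi}_1-|\widehat\ffi(\xi)|\geq 0.
$$
Unless otherwise stated, $c$ and $C$ are positive constants that depend only on $d$ and may change from line to line.

\subsection{Rearrangements}
If the sets $\{|\ffi|>s\}$, $s>0$, have finite measure, then
$|\ffi|^*=\int_0^\infty\chi_{\{|\ffi|>s\}^*}\dd s$, where $E^*$ is the centered open ball of measure $|E|$.
For a unit vector $e$ and $\rho\geq0$, the Steiner symmetrization $\rho^e$ is obtained by rearranging $\rho$ on each
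line parallel to $e$, symmetrically about $e^\perp$. We use two standard facts.

--- Let $w$ be an even function on $\R$, strictly increasing on $[0,\infty)$, and let $f\geq0$ be integrable with
bounded support. Then
\begin{equation}\label{eq:HL}
\int_\R wf\geq\int_\R wf^*,\qquad\mbox{with equality only if }f=f^*\mbox{ a.e.}
\end{equation}
This is checked on each level set of $f$; compare \cite[Theorem 3.4]{LL}.

--- For every non-negative $\rho\in L^1(\R^d)$, some sequence of successive Steiner symmetrizations of $\rho$
converges to $\rho^*$ in $L^1$ (see \cite{BLL} for sets and \cite{Vo} for functions).

The next observation is essentially in \cite[Section 4.1]{Ja2}.

\begin{lemma}\label{lem:radial}
There is a $t_d>0$ such that, if $\rho=\rho^*\in L^1(\R^d)$ is non-zero and vanishes outside $B(0,t_d)$, then
$|\widehat\rho(\zeta)|<\widehat\rho(\xi)$ whenever $|\xi|\leq1$ and $|\zeta|>|\xi|$. In particular
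$|\widehat\rho|^*(\xi)=\widehat\rho(\xi)$ for $|\xi|\leq1$.
\end{lemma}

\begin{proof}
The function $j(t)=|B|^{-1}\int_B\cos(2\pi tx_1)\dd x$ is positive and strictly decreasing on $[0,1/4]$, and
$\sup_{t\geq1/4}|j(t)|<1=j(0)$. Hence, if $t_d$ is small, $|j(t')|<j(t)$ for $0\leq t\leq t_d$ and $t'>t$.
Now $\widehat\rho(\xi)$ is a positive superposition of the functions $j(a|\xi|)$, $0<a\leq t_d$.
\end{proof}

\subsection{Sumsets}
Write $U^{(k)}=U+\cdots+U$ ($k$ terms). The Brunn--Minkowski inequality gives $|U^{(k)}|\geq k^d|U|$ for compact
$U\subset\R^d$. We also need the theorem of Macbeath \cite{Ma} and Kneser \cite{Kn}: non-empty compact subsets
$X,Y$ of a torus of total measure $V$ satisfy $|X+Y|\geq\min(V,|X|+|Y|)$. It yields the following inverse
statement, which is in the spirit of Ruzsa \cite{Ru}.

\begin{lemma}\label{lem:hull}
Let $A\geq1$, let $n>2^d(d+1)^dA$ be an integer, and let $k=(d+1)n$. Let $U=-U\subset\R^d$ be compact and of
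positive measure. If $|U^{(k)}|\leq Ak^d|U|$, then $U$ lies in a centered parallelepiped of volume at most
$2^d(d+1)^dA|U|$.
\end{lemma}

\begin{proof}
Choose $h_1,\dots,h_d\in U$ so that $V=|\det(h_1,\dots,h_d)|>0$ is maximal. By Cramer's rule, $U$ is contained in
$P=\sum_i[-1,1]h_i$, which has volume $2^dV$. Let $\Lambda=\sum_i\Z h_i$ and let $\Pi$ be the projection onto
$\R^d/\Lambda$. Up to a null set, $P$ consists of $2^d$ fundamental domains, so $|\Pi(U)|\geq2^{-d}|U|$. By the
Macbeath--Kneser inequality, $|\Pi(U^{(n)})|\geq\min(V,n2^{-d}|U|)$.

The set $F=\sum_i\{-h_i,h_i\}^{(n)}$ consists of $(n+1)^d$ points of $\Lambda$, and $U^{(n)}+F\subset U^{(k)}$.
Thus every coset of $\Lambda$ that meets $U^{(n)}$ contains at least $n^d$ points of $U^{(k)}$. Therefore
$$
\min(V,n2^{-d}|U|)\leq n^{-d}|U^{(k)}|\leq(d+1)^dA|U|.
$$
By the choice of $n$, the minimum on the left must be $V$.
\end{proof}

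\subsection{Oscillation on sets and on thin shells}

\begin{lemma}\label{lem:osc}
Let $c_0,C_0>0$. There is a $c=c(d,c_0,C_0)>0$ such that the following holds for all $x\in\R^d$ and
$\alpha\in[-\pi,\pi]$.
\begin{enumerate}
\item If $F\subset B(0,C_0)$ and $|F|\geq|B|$, then
$$
\int_F\bigl(1-\cos(2\pi\scal{x,\xi}-\alpha)\bigr)\dd\xi\geq c\min(1,|x|^2+\alpha^2).
$$
\item Let $d\geq2$, let $K$ be convex with $B(\xi_1,c_0)\subset K\subset B(0,C_0)$, and let $0<\delta\leq1/2$.
Put $K_\delta=(1-\delta)K+\delta\xi_1$ and $T=K\setminus K_\delta$. Then
$$
\int_T\bigl(1-\cos(2\pi\scal{x,\xi}-\alpha)\bigr)\dd\xi\geq c\,\delta\min(1,|x|^2+\alpha^2).
$$
\end{enumerate}
\end{lemma}

\begin{proof}
Note that $\delta|K|\leq|T|\leq d\delta|K|$. If $4\pi C_0|x|\leq|\alpha|$, then on $B(0,C_0)$ the phase has
absolute value between $|\alpha|/2$ and $3\pi/2$. The integrand is then at least $c(|x|^2+\alpha^2)$, and both
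claims follow. In the remaining case $x\neq0$, and it suffices to obtain the bounds with $\min(1,|x|^2)$.

For (1), let $0<\eta\leq1$. The points of $B(0,C_0)$ at which the phase is within $\eta$ of $2\pi\Z$ lie in at most
$2C_0|x|+2$ slabs of width $\eta/(\pi|x|)$. If $\eta$ is a small multiple of $\min(1,|x|)$, these points have
measure at most $|B|/2$. On the rest of $F$ the integrand is at least $1-\cos\eta$.

For (2), let $H_t=\{\xi:\scal{\xi-\xi_1,x}=t|x|\}$ with $|t|\leq c_0/4$. The section $K_\delta\cap H_t$ contains a
$(d-1)$-dimensional ball of radius $c_0/4$, and $K_\delta+B(0,\delta c_0)\subset K$ by convexity. Since $d\geq2$, the
Brunn--Minkowski inequality in $H_t$ shows that $T\cap H_t$ has $(d-1)$-dimensional measure at least $c\delta$.
Hence, with $\alpha'=\alpha-2\pi\scal{x,\xi_1}$, the integral over $T$ is at least
$$
c\delta\int_{-c_0/4}^{c_0/4}\bigl(1-\cos(2\pi|x|t-\alpha')\bigr)\dd t
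\geq\frac{c\delta c_0}{2}\Bigl(1-\Bigl|\frac{\sin(\pi c_0|x|/2)}{\pi c_0|x|/2}\Bigr|\Bigr),
$$
which is bounded below by a multiple of $\delta\min(1,|x|^2)$.
\end{proof}

\section{An inequality of Blaschke--Santal\'o type}
Let $\Psi$ be the function on $\R$ with $\Psi(0)=\Psi'(0)=0$ and $\Psi''(t)=\cos(\min(|t|,1))$. It is even and
strictly convex, and
$$
\Psi(t)=1-\cos t\quad(|t|\leq1),\qquad t^2/4\leq\Psi(t)\leq t^2/2\quad(t\in\R).
$$
Let $\rho\geq0$ be a non-zero integrable function with bounded support, and let $\theta$ be a bounded real
measurable function. Define
$$
N_{\rho,\theta}(\xi)=\min_{\eta\in\R}\int_{\R^d}\Psi\bigl(2\pi\scal{x,\xi}-\theta(x)+\eta\bigr)\rho(x)\dd x,
\qquad N_\rho=N_{\rho,0}.
$$
The function $N_{\rho,\theta}$ is convex. It tends to infinity with $|\xi|$, because the covariance matrix of $\rho$
is positive definite. Also $N_\rho(0)=0$. For $N_{\rho^*}$ the minimum is attained at $\eta=0$ by symmetry, and
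$N_{\rho^*}$ is radial and strictly increasing in $|\xi|$.

If $\ffi=\rho e^{i\theta}$ and $|2\pi\scal{x,\xi}-\theta(x)|\leq1/2$ on $\{\rho>0\}$, then
$\eta=\arg\widehat\ffi(\xi)$ lies in $[-1/2,1/2]$. This choice of $\eta$ gives
\begin{equation}\label{eq:ND}
N_{\rho,\theta}(\xi)\leq D_\ffi(\xi).
\end{equation}

The next proposition belongs to the family of Blaschke--Santal\'o inequalities for centroid bodies
\cite{LZ,LYZ,CFPP}, and its proof adapts the symmetrization argument of Meyer and Pajor \cite{MP}. We give it in
full because we need the phase $\theta$ and the cases of equality.

\begin{prop}\label{prop:BS}
For every $\tau>0$,
$$
|\{N_{\rho,\theta}\leq\tau\}|\leq|\{N_{\rho^*}\leq\tau\}|.
$$
If equality holds for some $\tau>0$, then $\rho e^{i\theta}$ is equivalent to $\rho^*$.
\end{prop}

\begin{proof}
Write $K(\rho,\theta)=\{N_{\rho,\theta}\leq\tau\}$ and $K(\rho)=K(\rho,0)$. These sets are compact and convex, and
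$K(\rho)$ is a neighborhood of $0$.

\smallskip
\noindent{\sl Step 1: removing the phase.}
Let $K=K(\rho,\theta)$, which we may assume non-empty. Let $\xi,\zeta\in K$, with minimizers $\eta_1,\eta_2$, and set
$$
a(x)=2\pi\scal{x,\xi}-\theta(x)+\eta_1,\qquad b(x)=2\pi\scal{x,\zeta}-\theta(x)+\eta_2.
$$
As $\Psi$ is even and convex,
\begin{equation}\label{eq:step1}
N_\rho\Bigl(\frac{\xi-\zeta}2\Bigr)\leq\int\Psi\Bigl(\frac{a-b}2\Bigr)\rho
\leq\int\frac{\Psi(a)+\Psi(-b)}2\,\rho\leq\tau.
\end{equation}
Thus $\frac12(K-K)\subset K(\rho)$, and $|K|\leq|K(\rho)|$ by Brunn--Minkowski.

If $|K|=|K(\rho)|$, then $\frac12(K-K)=K(\rho)$. We may then choose $\xi,\zeta$ with $(\xi-\zeta)/2$ on the boundary
of $K(\rho)$, so that equality holds throughout \eqref{eq:step1}. Strict convexity gives $a=-b$ a.e.\ on
$\{\rho>0\}$, which means that $\theta$ is affine there.

\smallskip
\noindent{\sl Step 2: Steiner symmetrization.}
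Fix a unit vector $e$ and use coordinates $x=(s,y)$, $\xi=(t,u)$ in $\R e\oplus e^\perp$. Let $K(\rho)_t$ be the
section of $K(\rho)$ at height $t$. Take $t\neq0$ and $u,v\in K(\rho)_t$, with minimizers $\eta_1,\eta_2$. Set
$$
a(y)=2\pi\scal{y,u}+\eta_1,\quad b(y)=2\pi\scal{y,v}+\eta_2,\quad \ell(y)=-\frac{a(y)+b(y)}{4\pi t}
$$
and
$$
w_y(s)=\frac12\Psi\Bigl(2\pi ts+\frac{a(y)-b(y)}2\Bigr)+\frac12\Psi\Bigl(2\pi ts-\frac{a(y)-b(y)}2\Bigr).
$$
The function $w_y$ is even and strictly convex, and $w_y(s-\ell(y))$ is the average of $\Psi(2\pi ts+a(y))$ and
$\Psi(2\pi ts+b(y))$. We apply \eqref{eq:HL} on each line and then use that $\rho^e$ is even in $s$:
\begin{equation}\label{eq:step2}
\begin{aligned}
\tau&\geq\iint w_y(s-\ell(y))\rho(s,y)\dd s\dd y\geq\iint w_y(s)\rho^e(s,y)\dd s\dd y\\
&=\iint\Psi\Bigl(2\pi ts+\frac{a(y)-b(y)}2\Bigr)\rho^e(s,y)\dd s\dd y
\geq N_{\rho^e}\Bigl(t,\frac{u-v}2\Bigr).
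\end{aligned}
\end{equation}
Hence $K(\rho^e)_t\supset\frac12\bigl(K(\rho)_t-K(\rho)_t\bigr)$. By Brunn--Minkowski in $e^\perp$ and Fubini,
$|K(\rho)|\leq|K(\rho^e)|$. When $d=1$ the variables $y,u,v$ are absent, and \eqref{eq:step2} says that
$K(\rho)\subset K(\rho^e)$.

\smallskip
\noindent{\sl Step 3: passage to the limit.}
Let $\rho_n\to\rho^*$ in $L^1$ be successive Steiner symmetrizations of $\rho$. Their supports stay in a fixed ball,
so the minimizers $\eta$ stay bounded for bounded $\xi$, and $N_{\rho_n}\to N_{\rho^*}$ locally uniformly. Let $r$ be
the radius of $K(\rho^*)$ and let $r'>r$. For large $n$ we have $N_{\rho_n}>\tau$ on the sphere of radius $r'$, so
$K(\rho_n)\subset B(0,r')$ by convexity. It follows that $|K(\rho)|\leq|K(\rho^*)|$, which proves the inequality.

\smallskip
\noindent{\sl Step 4: equality.}
By Step 1, $\theta$ is affine on $\{\rho>0\}$ and $|K(\rho)|=|K(\rho^*)|$. A volume preserving affine change of
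variables does not alter $|K(\rho)|$. We may thus assume that $\rho$ has barycenter $0$ and that its covariance
matrix is a multiple of the identity.

Fix $e$. We have $|K(\rho)|\leq|K(\rho^e)|\leq|K(\rho^*)|$, so the three numbers agree. If $d\geq2$, there is then
a $t\neq0$ such that the sections $K(\rho)_t$ and $K(\rho^e)_t$ have the same positive measure. For this $t$,
$K(\rho^e)_t=\frac12(K(\rho)_t-K(\rho)_t)$, and we choose $u,v$ with $(u-v)/2$ on the boundary of this set. If $d=1$,
we let $t$ be an endpoint of $K(\rho)=K(\rho^e)$. In both cases equality holds throughout \eqref{eq:step2}, and
\eqref{eq:HL} gives
$$
\rho(s+\ell(y),y)=\rho^e(s,y)\quad\mbox{a.e.}
$$
So $\rho$ is invariant under the affine map $(s,y)\mapsto(2\ell(y)-s,y)$. This map preserves the barycenter and the
covariance of $\rho$, hence it is linear and orthogonal, which forces $\ell=0$. We have shown that $\rho=\rho^e$ for
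every $e$. Therefore $\rho=\rho^*$.
\end{proof}

\section{The structure of nearly extremal functions}\label{sec:structure}
In this section and the next, we work in the following setting:
\begin{equation}\label{eq:setting}
\ffi=\rho e^{i\theta},\quad\rho\geq0,\quad|\theta|\leq\pi,\quad\norm{\rho}_1=1,\quad|\{\rho>0\}|\leq|B(0,R)|.
\end{equation}
Here $R\leq\min(t_d,1/(2\pi))$ will be taken small, depending only on $d$. Let $e_1$ be a unit vector, and put
$$
M=\int_{\R^d}|x|^2\rho^*(x)\dd x,\qquad\tau=1-\widehat{\rho^*}(e_1).
$$
For $|\xi|\leq1$ we have $D_{\rho^*}(\xi)=1-\widehat{\rho^*}(\xi)=N_{\rho^*}(\xi)\leq\tau$, and
\begin{equation}\label{eq:tau}
0<\tau\leq2\pi^2M\leq2\pi^2R^2.
\end{equation}

\subsection{A bound up to a constant}
For any $g\in L^1(\R^d)$ of norm $1$, let $q_g=(2D_g)^{1/2}$. Then
$$
q_g(\xi)=\min_{|z|=1}\bigl\|g/|g|-z\,e^{2i\pi\scal{\cdot,\xi}}\bigr\|_{L^2(|g|)},
$$
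and the triangle inequality gives
\begin{equation}\label{eq:triangle}
q_{|g|}(\xi-\zeta)\leq q_g(\xi)+q_g(\zeta),\qquad q_g(\xi+\zeta)\leq q_g(\xi)+q_{|g|}(\zeta).
\end{equation}
The sets $U_{|g|}(\eps)=\{q_{|g|}\leq\eps\}$ are symmetric, they are compact for $\eps\leq1$, and
$U_{|g|}(\eps)^{(k)}\subset U_{|g|}(k\eps)$. Combining such inclusions with a sumset inequality and Plancherel's
theorem is a classical device, used in particular by Hal\'asz \cite{Ha}.

\begin{lemma}\label{lem:weak}
There is an $A_0=A_0(d)$ such that
$$
|U_\rho(\eps)|\leq\bigl|B(0,A_0\eps/\sqrt M)\bigr|\qquad\mbox{whenever }0<A_0\eps/\sqrt M<1/R.
$$
\end{lemma}

\begin{proof}
Suppose that $0<u\leq1/R$ and that $U_\rho(\eps)$ contains a set $F$ of measure $|B(0,u)|$. It suffices to show that
$u\leq A_0\eps/\sqrt M$. Choose $g$ with $|g|=\chi_F/|F|$ and $g\widehat\rho\geq0$. Then
$1-\eps^2/2\leq\int g\widehat\rho\leq\int\rho|\widehat g|$, that is,
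\begin{equation}\label{eq:dual}
\int_{\R^d}q_g^2\,\rho\leq\eps^2.
\end{equation}

Let $0<\delta\leq1/2$ and $k=\lfloor1/(2\delta)\rfloor\geq1/(4\delta)$. By \eqref{eq:triangle}, the set
$\{q_g\leq\delta\}$ lies in a translate of $U_{|g|}(2\delta)$. On $U_{|g|}(1)$ the Fourier transform of $|g|$ has
modulus at least $1/2$. Thus Brunn--Minkowski and Plancherel give
$$
|\{q_g\leq\delta\}|\leq k^{-d}|U_{|g|}(1)|\leq\frac{4(4\delta)^d}{|F|}.
$$
Take $\delta=\gamma ua$ with $0<a\leq R$. If $\gamma=\gamma(d)\leq1/2$ is small enough, the right-hand side is at
most $|B(0,a)|/2$. So every set $E$ with $E^*=B(0,a)$ satisfies
$$
\int_Eq_g^2\geq\frac{\gamma^2u^2a^2}2|E|\geq\frac{\gamma^2u^2}2\int_{E^*}|x|^2\dd x.
$$
Apply this to $E=\{\rho>s\}$ and integrate in $s$. With \eqref{eq:dual}, we get $\gamma^2u^2M\leq2\eps^2$.
\end{proof}

\subsection{A normal form}

\begin{prop}\label{prop:normal}
There is a $C_1=C_1(d)\geq1$ such that the following holds for small $R$. If $|\{D_\ffi\leq2\tau\}|\geq|B|/2$, then,
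after replacing $\ffi$ by an equivalent function,
\begin{enumerate}
\item the set $\{D_\ffi\leq18\tau\}$ has measure at least $|B|$ and lies in $B(0,C_1)$;
\item $\displaystyle\int_{\R^d}\min\bigl(1,|x|^2+\theta(x)^2\bigr)\rho(x)\dd x\leq C\tau$.
\end{enumerate}
\end{prop}

\begin{proof}
Set
$$
E=\{D_\ffi\leq2\tau\}=\{q_\ffi\leq2\sqrt\tau\},\qquad F=\{D_\ffi\leq18\tau\}=\{q_\ffi\leq6\sqrt\tau\},
$$
and $U=U_\rho(8\sqrt\tau)$. These sets are compact for small $R$. After a modulation of $\ffi$, we have $0\in E$.
Then \eqref{eq:triangle} gives $E\subset U_\rho(4\sqrt\tau)$ and $E+E\subset F\subset U$. In particular
$|U|\geq|F|\geq2^d|E|\geq|B|$.

By Lemma \ref{lem:weak} and \eqref{eq:tau}, there is an $A_1=A_1(d)\geq1$ such that
$$
|U^{(k)}|\leq|U_\rho(8k\sqrt\tau)|\leq(A_1k)^d|B|\leq A_1^dk^d|U|\qquad\mbox{if }A_1kR<1.
$$
Let $k=k(d)$ be given by Lemma \ref{lem:hull} with $A=A_1^d$, and take $R<1/(A_1k)$. The case $k=1$ of the last
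display shows that $|U|\leq C$, so $U$ lies in a centered parallelepiped of volume at most $C$. Composing $\ffi$
with a linear map of determinant $\pm1$ turns this parallelepiped into a cube. Then $U\subset B(0,C_1)$, and (1) is
proved.

Multiply $\ffi$ by a unimodular constant so that $\widehat\ffi(0)>0$. Then $\int(1-\cos\theta)\rho=D_\ffi(0)\leq2\tau$,
whence $\int\theta^2\rho\leq\pi^2\tau$. Next, for $\xi\in U$,
$$
\iint\bigl(1-\cos2\pi\scal{x-y,\xi}\bigr)\rho(x)\rho(y)\dd x\dd y=1-|\widehat\rho(\xi)|^2\leq q_\rho(\xi)^2\leq64\tau.
$$
We integrate over $U$ and use Lemma \ref{lem:osc}(1) to get
$$
\iint\min(1,|x-y|^2)\rho(x)\rho(y)\dd x\dd y\leq C\tau.
$$
So $\int\min(1,|x-y|^2)\rho(x)\dd x\leq C\tau$ for some $y$. Replacing $\ffi$ by $\ffi(\cdot+y)$ changes neither
$|\widehat\ffi|$ nor $\int\theta^2\rho$, and gives (2).
\end{proof}

\subsection{Splitting off the exceptional mass}\label{sec:split}
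Let $\ffi$ satisfy (1) and (2) of Proposition \ref{prop:normal}. Put $\kappa=1/(2+4\pi C_1)$ and
$$
G=\{x:|x|^2+\theta(x)^2\leq\kappa^2\},\qquad\ffi_0=\ffi\chi_G,\qquad\ffi_1=\ffi-\ffi_0,\qquad m=\norm{\ffi_1}_1.
$$
By (2) and \eqref{eq:tau},
\begin{equation}\label{eq:m}
m\leq C\tau\leq CR^2.
\end{equation}
In particular $\rho_0=|\ffi_0|$ is non-zero for small $R$, and it has bounded support. Let $N=N_{\rho_0,\theta}$,
$N^\sharp=N_{\rho_0^*}$, and
$$
W(\xi)=m-\operatorname{Re}\widehat{\ffi_1}(\xi)
=\int_{\R^d\setminus G}\bigl(1-\cos(2\pi\scal{x,\xi}-\theta(x))\bigr)\rho(x)\dd x.
$$
Note that $0\leq W\leq2m$.

\begin{lemma}\label{lem:split}
There is a $C_2=C_2(d)$ such that, for small $R$,
\begin{align}
D_\ffi&\geq N+W-C_2Rm&&\mbox{on }B(0,C_1),\label{eq:lower}\\
0\leq D_{\rho^*}-N^\sharp&\leq2\pi^2R^2m&&\mbox{on }\overline B,\label{eq:upper}\\
0\leq N(\xi)&\leq C\tau(1+|\xi|^2)&&\mbox{on }\R^d.\label{eq:growth}
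\end{align}
\end{lemma}

\begin{proof}
Let $|\xi|<C_1$. By (2) and the Cauchy--Schwarz inequality, $|\widehat\ffi(\xi)-1|\leq C\sqrt\tau\leq CR$. So
$z=\widehat\ffi(\xi)/|\widehat\ffi(\xi)|$ satisfies $|z-1|\leq CR$, and
$$
|\widehat\ffi(\xi)|=\operatorname{Re}\bigl(\bar z\,\widehat{\ffi_0}(\xi)\bigr)
+\operatorname{Re}\bigl(\bar z\,\widehat{\ffi_1}(\xi)\bigr)
\leq|\widehat{\ffi_0}(\xi)|+\operatorname{Re}\widehat{\ffi_1}(\xi)+C_2Rm.
$$
The choice of $\kappa$ ensures that $|2\pi\scal{x,\xi}-\theta(x)|\leq1/2$ on $G$. Thus \eqref{eq:ND} applies to
$\ffi_0$, and \eqref{eq:lower} follows.

For $|\xi|\leq1$, the difference in \eqref{eq:upper} equals $\int(1-\cos2\pi\scal{x,\xi})(\rho^*-\rho_0^*)\dd x$.
Here $\rho^*-\rho_0^*$ is non-negative, has integral $m$, and vanishes outside $B(0,R)$. This gives \eqref{eq:upper}.
Finally, \eqref{eq:growth} follows from (2) by taking $\eta=0$ in the definition of $N$ and using $\Psi(t)\leq t^2/2$.
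\end{proof}

\section{The main theorems}
After a dilation and a multiplication by a constant, we may assume that $\ffi\neq0$ satisfies \eqref{eq:setting}, and
that $|\xi|=1$ in Theorem \ref{th:point}, or that $\Sigma^*=B$ in Theorem \ref{th:int}. (The case $\xi=0$ of
\eqref{eq:point} is trivial.) We prove both theorems for $R\leq R_d$, with $R_d$ small. This gives
$\vartheta_d=R_d|B|^{1/d}$ and $\eps_d=R_d^d|B|^2$.

\subsection{The pointwise inequality}

\begin{proof}[Proof of Theorem \ref{th:point}]
If $\ffi$ is equivalent to $\rho^*$, then equality holds in \eqref{eq:point} by Lemma \ref{lem:radial}. It is
therefore enough to assume that $|\widehat\ffi|^*(e_1)\geq1-\tau$ and to deduce that $\ffi$ is equivalent to
$\rho^*$.

Under this assumption, the set $\Gamma=\{D_\ffi\leq\tau\}$ satisfies $|\Gamma|\geq|B|$. We put $\ffi$ in the normal
form of Proposition \ref{prop:normal}, so that $\Gamma\subset B(0,C_1)$, and we use the notation of Section
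\ref{sec:split}. Let
$$
\tau'=\tau+C_2Rm,\qquad K=\{N\leq\tau'\}.
$$
By \eqref{eq:lower},
\begin{equation}\label{eq:onGamma}
N+W\leq\tau'\quad\mbox{on }\Gamma,
\end{equation}
and in particular $\Gamma\subset K$.

\smallskip
\noindent{\sl Step 1: the size and shape of $K$.}
Let $\tau_0=N^\sharp(e_1)$. By \eqref{eq:upper}, $\tau-2\pi^2R^2m\leq\tau_0\leq\tau$, so $\tau_0\geq\tau/2$ by
\eqref{eq:m}. Convexity gives $N^\sharp(\xi)\geq\tau_0|\xi|$ for $|\xi|\geq1$. Proposition \ref{prop:BS} and
\eqref{eq:m} now yield
\begin{equation}\label{eq:gain}
|K|\leq|\{N^\sharp\leq\tau'\}|\leq|B|\,(\tau'/\tau_0)^d\leq|B|+CR\,\frac m\tau.
\end{equation}
The convex set $K\cap B(0,C_1)$ has measure at least $|B|$, so it contains a ball $B(\xi_1,c_0)$ with $c_0=c_0(d)$.
The set $K$ contains the convex hull of this ball and of any of its own points, and $|K|\leq C$. Hence
$K\subset B(0,C_0)$ with $C_0=C_0(d)$. By \eqref{eq:growth}, the convex function $N$ takes values in $[0,C\tau]$ on
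$B(0,2C_0)$. It is therefore Lipschitz on $K$ with constant $C\tau$.

\smallskip
\noindent{\sl Step 2: the exceptional mass vanishes.}
Suppose that $m>0$. Let $\delta=\gamma m/\tau$, where $\gamma=\gamma(d)$ is a small constant. By \eqref{eq:m} we may
assume that $\delta\leq1/2$. Let $T=K\setminus K_\delta$ be the shell of Lemma \ref{lem:osc}(2), so that
$|T|\leq C\delta$.

Every point of $T$ lies within distance $2C_0\delta$ of the boundary of $K$, where $N=\tau'$. Hence
$N\geq\tau'-C\gamma m$ on $T$, and \eqref{eq:onGamma} gives $W\leq C\gamma m$ on $T\cap\Gamma$. On the other hand,
$|x|^2+\theta(x)^2>\kappa^2$ outside $G$. Lemma \ref{lem:osc}(2) and Fubini's theorem thus give
$$
c\,\delta m\leq\int_TW\leq C\gamma\,\delta m+2m\,|T\setminus\Gamma|,
$$
where $c$ and $C$ depend on neither $\gamma$ nor $R$. Fixing $\gamma$ small enough, we obtain
$|K\setminus\Gamma|\geq cm/\tau$. Together with \eqref{eq:gain}, this gives
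$$
|B|\leq|\Gamma|\leq|B|+(CR-c)\frac m\tau,
$$
which is impossible for small $R$. So $m=0$.

\smallskip
\noindent{\sl Step 3: conclusion.}
We now have $\ffi=\ffi_0$ and $\tau'=\tau_0=\tau$. Hence
$$
|B|\leq|\Gamma|\leq|\{N_{\rho,\theta}\leq\tau\}|\leq|\{N_{\rho^*}\leq\tau\}|=|B|.
$$
This is the case of equality in Proposition \ref{prop:BS}, so $\ffi$ is equivalent to $\rho^*$.
\end{proof}

\begin{rema}\label{rem:line}
Theorem \ref{th:point} is false for $d=1$. Fix $0<r<1$ and, for small $m>0$, let
$$
S=\Bigl[-\frac{1-m}2,\frac{1-m}2\Bigr]\cup\Bigl[\frac1r-\frac m2,\frac1r+\frac m2\Bigr],\qquad\ffi=\chi_S.
$$
Then $|S|=1$ and
$$
|\widehat\ffi(\pm r)|=\frac{\sin\pi(1-m)r+\sin\pi mr}{\pi r}>\frac{\sin\pi r}{\pi r}=\widehat{|\ffi|^*}(r).
$$
As $m\to0$, $|\widehat\ffi(\xi)|$ tends to $\sin(\pi\xi)/(\pi\xi)$ in $C^1([-r,r])$. For small $m$, its minimum on
$[-r,r]$ is therefore attained at $\pm r$, and so $|\widehat\ffi|^*(r)>\widehat{|\ffi|^*}(r)$. The boundary of the
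level set has only two points here, and the distant mass is in phase at both of them.
\end{rema}

\subsection{The integrated inequality}
For $d\geq2$, Theorem \ref{th:int} follows from Theorem \ref{th:point}. The argument below works in every dimension.

\begin{proof}[Proof of Theorem \ref{th:int}]
Let first $p=1$. Among the sets of measure $|B|$, the integral of $|\widehat\ffi|$ is maximized by any $\Sigma$ with
$\{D_\ffi<s\}\subset\Sigma\subset\{D_\ffi\leq s\}$ for a suitable $s$. We may assume that $\Sigma$ is such a set.
If $\ffi$ is equivalent to $\rho^*$, equality then holds in \eqref{eq:int} by Lemma \ref{lem:radial}. It remains to
show that
\begin{equation}\label{eq:assume}
\int_\Sigma D_\ffi\leq\int_BD_{\rho^*}
\end{equation}
forces $\ffi$ to be equivalent to $\rho^*$.

The right-hand side of \eqref{eq:assume} is at most $\tau|B|$, so $D_\ffi\leq2\tau$ on at least half of $\Sigma$. We
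put $\ffi$ in the normal form of Proposition \ref{prop:normal} and transform $\Sigma$ accordingly. By part (1) of
that proposition and the choice of $\Sigma$, we have $\Sigma\subset B(0,C_1)$ up to a null set. Lemma
\ref{lem:osc}(1) then gives $\int_\Sigma W\geq cm$. By Proposition \ref{prop:BS},
\begin{equation}\label{eq:layers}
\int_\Sigma N\geq\int_0^\infty\bigl(|B|-|\{N\leq s\}|\bigr)_+\dd s
\geq\int_0^\infty\bigl(|B|-|\{N^\sharp\leq s\}|\bigr)_+\dd s=\int_BN^\sharp.
\end{equation}
Combining these two bounds with \eqref{eq:lower} and \eqref{eq:upper}, we get
$$
\int_\Sigma D_\ffi\geq\int_BD_{\rho^*}+(c-CR)m.
$$
For small $R$, \eqref{eq:assume} thus implies that $m=0$ and that equality holds in \eqref{eq:layers}. Then
$|\{N_{\rho,\theta}\leq s\}|=|\{N_{\rho^*}\leq s\}|$ for almost every $s\in(0,\tau)$, and Proposition \ref{prop:BS}
shows that $\ffi$ is equivalent to $\rho^*$.

Now let $p>1$, $g=|\widehat\ffi|^*$ and $h=\widehat{\rho^*}$. The case $p=1$, applied to a maximizing set of each
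measure, gives $\int_{B(0,r)}g\leq\int_{B(0,r)}h$ for $0<r\leq1$. All these inequalities are strict unless $\ffi$ is
equivalent to $\rho^*$. Since $g^{p-1}\chi_B$ is a positive superposition of the functions $\chi_{B(0,r)}$,
$$
\int_Bg^p\leq\int_Bg^{p-1}h\leq\Bigl(\int_Bg^p\Bigr)^{1-1/p}\Bigl(\int_Bh^p\Bigr)^{1/p},
$$
and the first inequality is strict unless $\ffi$ is equivalent to $\rho^*$. As
$\int_\Sigma|\widehat\ffi|^p\leq\int_Bg^p$, the proof is complete.
\end{proof}

Applying the case $p=1$ to the level sets of $|\psi|$, we obtain a rearrangement inequality for the Fourier kernel
in which the two variables play the same role.

\begin{coro}
Let $\ffi,\psi\in L^1(\R^d)$ vanish outside $S$ and $\Sigma$ respectively, with $0<|S||\Sigma|\leq\eps_d$. Then
$$
\Bigl|\iint\ffi(x)\psi(\xi)e^{-2i\pi\scal{x,\xi}}\dd x\dd\xi\Bigr|
\leq\iint|\ffi|^*(x)|\psi|^*(\xi)e^{-2i\pi\scal{x,\xi}}\dd x\dd\xi.
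$$
\end{coro}

\section{The $L^2$ concentration problem}
Let $P_S\ffi=\chi_S\ffi$ and $\widehat{Q_\Sigma\ffi}=\chi_\Sigma\widehat\ffi$. The operator $Q_\Sigma P_S$ is
Hilbert--Schmidt, and $\lambda(S,\Sigma)=\norm{Q_\Sigma P_S}^2>0$.

\begin{proof}[Proof of Theorem \ref{th:conc}]
By compactness, the supremum defining $\lambda(S,\Sigma)$ is attained at some $\ffi$. This function is integrable
since $|S|<\infty$. Its rearrangement has $L^2$ norm $1$ and vanishes outside $S^*$. Theorem \ref{th:int} gives
$$
\lambda(S,\Sigma)=\int_\Sigma|\widehat\ffi|^2\leq\int_{\Sigma^*}\bigl(\widehat{|\ffi|^*}\bigr)^2\leq\lambda(S^*,\Sigma^*).
$$

Suppose that equality holds. Then $\ffi(x)=c\,e^{2i\pi\scal{a,x}}|\ffi|^*(L(x-b))$ with $|c|=|\det L|=1$. Moreover,
$\ffi$ is an eigenfunction of $P_SQ_\Sigma P_S$ for a non-zero eigenvalue. Since
$$
|\widehat\ffi(a+L^T\xi)|=\bigl|\widehat{|\ffi|^*}(\xi)\bigr|,
$$
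Lemma \ref{lem:radial}, after scaling, shows that $a+L^T\Sigma^*$ is, up to null sets, the only set of measure
$|\Sigma|$ on which $\int|\widehat\ffi|^2$ is maximal. So $\Sigma=a+L^T\Sigma^*$.

In particular $\Sigma$ is bounded, and $Q_\Sigma\ffi$ is a non-zero real analytic function. It follows that
$\ffi\neq0$ a.e.\ on $S$. Hence $S=\{\ffi\neq0\}=b+L^{-1}S^*$ up to a null set. The converse follows from a change
of variables.
\end{proof}

\begin{coro}
Let $0<|S||\Sigma|\leq\eps_d$. Then every $\ffi\in L^2(\R^d)$ satisfies
$$
\Bigl(1-\sqrt{\lambda(S^*,\Sigma^*)}\Bigr)\norm{\ffi}_2^2
\leq\int_{\R^d\setminus S}|\ffi(x)|^2\dd x+\int_{\R^d\setminus\Sigma}|\widehat\ffi(\xi)|^2\dd\xi.
$$
The constant is optimal for the pair $(S,\Sigma)$ exactly when $S$ and $\Sigma$ are dual ellipsoids as in Theorem
\ref{th:conc}.
\end{coro}

\begin{proof}
The right-hand side equals $\scal{(2-P_S-Q_\Sigma)\ffi,\ffi}$, and two non-zero orthogonal projections satisfy
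$\norm{P_S+Q_\Sigma}=1+\norm{Q_\Sigma P_S}$. So the optimal constant for $(S,\Sigma)$ is
$1-\sqrt{\lambda(S,\Sigma)}$, and Theorem \ref{th:conc} applies.
\end{proof}

\section{An application to the free Schr\"odinger equation}
Let $v$ solve $i\partial_tv+\frac1{4\pi}\Delta v=0$ with $v(\cdot,0)=v_0\in L^2(\R^d)$. For $t>0$,
$$
|v(x,t)|=t^{-d/2}|\widehat{\ffi_t}(x/t)|,\qquad\mbox{where }\ffi_t(y)=e^{i\pi|y|^2/t}v_0(y).
$$
Since $|\ffi_t|^*=|v_0|^*$, Theorems \ref{th:point} and \ref{th:int} apply directly. They show that, at large times,
the estimate of \cite[Section 6]{Ja2} holds with constant $1$ and is attained by a focusing radial datum.

\begin{theorem}
Let $v_0\in L^2(\R^d)$ vanish outside a set $S$ of finite measure, and let $t>0$. Let $w$ be the solution with
initial datum $e^{-i\pi|y|^2/t}|v_0|^*(y)$.
\begin{enumerate}
\item If $d\geq2$, then $|v(\cdot,t)|^*(x)\leq|w(x,t)|$ whenever $|x|\,|S|^{1/d}\leq\vartheta_dt$.
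\item If $d\geq1$, $1\leq p<\infty$ and $|S||\Sigma|\leq\eps_dt^d$, then
$$
\int_\Sigma|v(x,t)|^p\dd x\leq\int_{\Sigma^*}|w(x,t)|^p\dd x.
$$
\end{enumerate}
\end{theorem}

\section{Concluding remarks}
The constants $\vartheta_d$ and $\eps_d$ are effective, but the values given by our proof decrease very quickly with
$d$. Proposition \ref{prop:BS} involves no smallness and no dimensional constant. All the losses occur in the
reduction to that proposition, mainly through Lemmas \ref{lem:hull} and \ref{lem:osc}. We do not know whether
\eqref{eq:point} holds for $|\xi|\leq c/R$, where $R$ is the radius of $S^*$ and $c$ is an absolute constant.

Some smallness assumption is necessary in Theorems \ref{th:point} and \ref{th:int}. For Theorem \ref{th:conc} we know
of no obstruction. Without that assumption, Theorem \ref{th:conc} would reduce Conjecture 2 of \cite{Ja2} to the case
of two balls, which is covered by \cite{Ja1}.

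\begin{thebibliography}{CFPP}

\bibitem[AS]{AS} L. D. Abreu and M. Speckbacher, \emph{Optimal concentration in the Paley--Wiener space},
arXiv:2607.19192 (2026).

\bibitem[BLL]{BLL} H. J. Brascamp, E. H. Lieb and J. M. Luttinger, \emph{A general rearrangement inequality for
multiple integrals}, J. Funct. Anal. \textbf{17} (1974), 227--237.

\bibitem[CFPP]{CFPP} D. Cordero-Erausquin, M. Fradelizi, G. Paouris and P. Pivovarov, \emph{Volume of the polar of
random sets and shadow systems}, Math. Ann. \textbf{362} (2015), 1305--1325.

\bibitem[DS]{DS} D. L. Donoho and P. B. Stark, \emph{A note on rearrangements, spectral concentration, and the
zero-order prolate spheroidal wavefunction}, IEEE Trans. Inform. Theory \textbf{39} (1993), 257--260.

\bibitem[Ha]{Ha} G. Hal\'asz, \emph{Estimates for the concentration function of combinatorial number theory and
probability}, Period. Math. Hungar. \textbf{8} (1977), 197--211.

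\bibitem[HL]{HL} G. H. Hardy and J. E. Littlewood, \emph{A new proof of a theorem on rearrangements},
J. London Math. Soc. \textbf{23} (1948), 163--168.

\bibitem[Ja1]{Ja1} Ph. Jaming, \emph{Nazarov's uncertainty principles in higher dimension},
J. Approx. Theory \textbf{149} (2007), 30--41.

\bibitem[Ja2]{Ja2} Ph. Jaming, \emph{On the Fourier transform of the symmetric decreasing rearrangements},
Ann. Inst. Fourier (Grenoble) \textbf{61} (2011), 53--77; arXiv:0809.0604.

\bibitem[JT]{JT} M. Jodeit and A. Torchinsky, \emph{Inequalities for Fourier transforms},
Studia Math. \textbf{37} (1971), 245--276.

\bibitem[Kn]{Kn} M. Kneser, \emph{Summenmengen in lokalkompakten abelschen Gruppen},
Math. Z. \textbf{66} (1956), 88--110.

\bibitem[LL]{LL} E. H. Lieb and M. Loss, \emph{Analysis}, 2nd ed., Amer. Math. Soc., Providence, 2001.

\bibitem[LYZ]{LYZ} E. Lutwak, D. Yang and G. Zhang, \emph{Orlicz centroid bodies},
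J. Differential Geom. \textbf{84} (2010), 365--387.

\bibitem[LZ]{LZ} E. Lutwak and G. Zhang, \emph{Blaschke--Santal\'o inequalities},
J. Differential Geom. \textbf{47} (1997), 1--16.

\bibitem[Ma]{Ma} A. M. Macbeath, \emph{On measure of sum sets. II. The sum-theorem for the torus},
Proc. Cambridge Philos. Soc. \textbf{49} (1953), 40--43.

\bibitem[MP]{MP} M. Meyer and A. Pajor, \emph{On the Blaschke--Santal\'o inequality},
Arch. Math. (Basel) \textbf{55} (1990), 82--93.

\bibitem[Mo]{Mo} H. L. Montgomery, \emph{A note on rearrangements of Fourier coefficients},
Ann. Inst. Fourier (Grenoble) \textbf{26} (1976), 29--34.

\bibitem[Na]{Na} F. L. Nazarov, \emph{Local estimates for exponential polynomials and their applications to
inequalities of the uncertainty principle type}, Algebra i Analiz \textbf{5} (1993), no. 4, 3--66.

\bibitem[Ru]{Ru} I. Z. Ruzsa, \emph{The Brunn--Minkowski inequality and nonconvex sets},
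Geom. Dedicata \textbf{67} (1997), 337--348.

\bibitem[Vo]{Vo} A. Vol\v{c}i\v{c}, \emph{Random Steiner symmetrizations of sets and functions},
Calc. Var. Partial Differential Equations \textbf{46} (2013), 555--569.

\end{thebibliography}

\end{document}
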